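\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=35mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LIS}{\operatorname{LIS}}
\numberwithin{equation}{section}

\title{A short proof of the upper bound for increasing subsequences of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand\thefootnote{}
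\footnotetext{{\em Mathematics Subject Classification}: 60G50, 60G17, 60G42.}
\footnotetext{{\em Keywords}: random walk, increasing subsequence, local time, supermartingale.}

\begin{abstract}
Angel, Balka and Peres showed that the longest weakly increasing subsequence in $n$ steps of a random walk with mean zero and finite positive variance has length at most $n^{1/2+o(1)}$. We give a short proof of their theorem, including both of its tail estimates. One supermartingale compares the local times of the walk at two levels, and an induction that bisects the range of values turns this comparison into the bound.

The same proof improves the bound to $O(\sqrt n\log^3 n)$, which answers a question of theirs, and it shows that their stronger tail estimate needs no exponential moment.
\end{abstract}

\section{Introduction}

Let $S(n)=X_1+\dots+X_n$, with $S(0)=0$, be a random walk on $\R$ whose steps are i.i.d., have mean zero, and are not almost surely zero. Given a set of times $A\subset\N$, call $S|_A$ {\bf increasing} if $S(s)\leq S(t)$ whenever $s<t$ are in $A$. For a finite set $I\subset \N$ write
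\[
\LIS(S|_I)=\max\{|A| : A\subset I \text{ and } S|_A \text{ is increasing}\}.
\]
We are interested in upper bounds on $\LIS(S|_{[0,n)})$.

This is the random walk analogue of Ulam's problem for random permutations, for which see \cite{R}. Its study was begun by Angel, Balka and Peres \cite{ABP}. When the variance is finite, record times give an increasing subsequence of expected length of order $\sqrt n$, and the main theorem of \cite{ABP} is an upper bound of $n^{1/2+o(1)}$. For the simple random walk they also proved a lower bound of order $\sqrt n\log n$. Pemantle and Peres \cite{PP} showed that heavy tails can raise the exponent above $1/2$. We know of no later simplification or improvement of the upper bound; see \cite{M} for a recent account of the rigorous and numerical results.

The proof in \cite{ABP} bounds, simultaneously for all pairs of scales, the number of short time intervals inside a long one during which the walk meets a given window of values. These bounds rest on Petrov's concentration inequality and the central limit theorem. A counting argument then passes from scale to scale, losing a factor of order $\log n$ each time, so the number of scales has to be balanced against their ratio. Angel, Balka, M\'ath\'e and Peres \cite{ABMP} use the same scheme for fractional Brownian motion.

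We do not bound local times at intermediate scales. We only compare the local times at two levels during the same interval of time. This comparison loses a factor of just $1+1/m$, where $m$ is the number of dyadic scales, so the product of the losses is at most $e$. It yields the following theorem.

\begin{mainthm}\label{T:main}
There is an absolute constant $C$ such that if $\E X_1=0$ and $0<\E|X_1|<\infty$, then for all $n\geq2$ and $\ell\in\N^+$
\[
\P\left(\LIS(S|_{[0,n)})\geq C\ell\,\frac{\E|S(n)|}{\E|X_1|}\,\log^3 n\right)\leq 2^{-\ell}.
\]
\end{mainthm}

In the next two corollaries we assume $\E X_1=0$ and $0<\Var(X_1)<\infty$, so that $\E|S(n)|\leq\sqrt{n\Var(X_1)}$. The first contains both assertions of \cite[Theorem~1]{ABP}. There the bound $(2/\log_4 n)^{2\ell}$ is proved under these assumptions, and the bound $n^{-\ell/2}$ when $|X_1|$ also has an exponential moment.

\begin{corollary}\label{C:ABP}
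If $n$ is large enough, then for every $\ell\in\N^+$
\[
\P\left(\LIS(S|_{[0,n)})\geq \ell\sqrt n\,2^{5\sqrt{\log_4 n\,(\log_4\log_4 n)}}\right)
\leq n^{-\ell/2}\leq\left(\frac{2}{\log_4 n}\right)^{2\ell}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{T:main}, with $\ell\lceil\log_2 n\rceil$ in place of $\ell$, gives
\[
\P\left(\LIS(S|_{[0,n)})\geq C'\ell\sqrt n\log^4 n\right)\leq n^{-\ell},
\]
where $C'$ depends only on the law of $X_1$. For large $n$ we have both $C'\log^4 n\leq 2^{5\sqrt{\log_4 n\,(\log_4\log_4 n)}}$ and $n^{-1/2}\leq(2/\log_4 n)^2$.
\end{proof}

The second corollary is immediate from Theorem~\ref{T:main}, and answers \cite[Question~5.1]{ABP} affirmatively.

\begin{corollary}\label{C:log}
We have $\E\LIS(S|_{[0,n)})=O(\sqrt n\log^3 n)$. Hence for every $a>3$, with probability $1-o(1)$,
\[
\LIS(S|_{[0,n)})\leq\sqrt n\log^a n.
\]
\end{corollary}

Several ingredients of the proof are borrowed. From \cite{ABP} we keep the plan of a uniform local time estimate followed by a deterministic argument, and the stopping time argument that gives the dependence on $\ell$. Our local time is the increasing part in a discrete Tanaka formula; see \cite[Chapter~VI]{RY} for the continuous formula and \cite{SS} for discrete versions. The supermartingale is of the standard Feynman--Kac type used by Donsker and Varadhan \cite{DV}. The induction is a form of dyadic chaining. In related work, Bass and Burdzy \cite{BB,BB2} bound Brownian local times on H\"older curves by comparing successive approximations of the curve. What we add is the comparison \eqref{eq:compare}, in which the multiplicative loss is close to $1$, and its use in a bisection.

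We prove Theorem~\ref{T:main} in Section~\ref{s:upper}, and close with two questions in Section~\ref{s:open}.

\section{Upper bound}\label{s:upper}

Multiplying the steps by a positive constant changes neither $\LIS$ nor the ratio $\E|S(n)|/\E|X_1|$. Writing $z^+=\max\{z,0\}$, we may therefore assume in this section that
\[
\E|X_1|=4,\qquad\text{or equivalently}\qquad \E X_1^+=2.
\]
Besides the inequalities of Markov and Jensen and the strong Markov property, we need only Doob's maximal inequality \cite[Section~4.4]{D} for the submartingale $|S(t)|$: for every $R>0$,
\begin{equation}\label{eq:doob}
\P\left(\max_{0\leq t\leq n}|S(t)|\geq R\right)\leq\frac{\E|S(n)|}{R}.
\end{equation}

\subsection{Smoothed local time estimates}

\begin{defn}
A {\bf time interval} is a set $[a,b)\subset\N$ of consecutive integers, possibly empty. The {\bf smoothed local time} at level $x\in\R$ during a time interval $I$ is
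\[
\Lambda_x(I)=\sum_{t\in I}K(S(t)-x),\qquad\text{where}\qquad K(z)=\E(z+X_1)^+-z^+.
\]
\end{defn}

For example, if the steps are $\pm4$ and $x\in4\Z$, then $\Lambda_x(I)$ is twice the number of visits to $x$ during $I$. In general $K\geq0$ by Jensen's inequality, and $K\leq\E X_1^+=2$. For $0\leq z\leq1$ we have $K(z)\geq\E X_1^+-z\geq1$, and so
\begin{equation}\label{eq:visits}
\big|\{t\in I: x\leq S(t)<x+1\}\big|\leq\Lambda_x(I).
\end{equation}
Moreover, $\E K(S(t)-x)=\E(S(t+1)-x)^+-\E(S(t)-x)^+$. Summing over $t<n$ gives
\begin{equation}\label{eq:mean}
\E\Lambda_x([0,n))=\E(S(n)-x)^+-(-x)^+\leq\E|S(n)|.
\end{equation}

Our main estimate says that the local time at one level cannot be much larger than the local time at a nearby lower level.

\begin{prop}\label{P:compare}
Let $m,n\in\N^+$, and set
\[
R=2^{m-1},\qquad r=1+\frac1m,\qquad D=(m+1)\log(8n^24^m).
\]
With probability at least $3/4$, for all time intervals $I\subset[0,n)$ and all integers $-R\leq x<y<R$ we have
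\begin{equation}\label{eq:compare}
\Lambda_y(I)\leq r\Lambda_x(I)+D(y-x).
\end{equation}
\end{prop}

\begin{proof}
Fix $I=[a,b)$ and $x<y$. Put $h=y-x$ and
\[
f(z)=mh+(z-x)^+-(z-y)^+,\qquad V(z)=\frac{K(z-x)}{mh}-\frac{K(z-y)}{(m+1)h}.
\]
Since $mh\leq f\leq(m+1)h$ and $K\geq0$, for every $z\in\R$
\[
\E f(z+X_1)=f(z)+K(z-x)-K(z-y)\leq f(z)\big(1+V(z)\big)\leq f(z)e^{V(z)}.
\]
Therefore
\[
M_t=f(S(t))\exp\Big(-\sum_{s=a}^{t-1}V(S(s))\Big),\qquad t\geq a,
\]
is a supermartingale. From $\E M_b\leq\E M_a\leq(m+1)h$ and $f\geq mh$ we get
\[
\E\exp\left(\frac{\Lambda_y(I)}{(m+1)h}-\frac{\Lambda_x(I)}{mh}\right)\leq\frac{m+1}{m}\leq2.
\]
Inequality \eqref{eq:compare} fails exactly when this exponential exceeds $8n^24^m$. By Markov's inequality this has probability at most $1/(4n^24^m)$. There are at most $n^2$ nonempty intervals $I$ and at most $4^m$ pairs $(x,y)$, so a union bound finishes the proof.
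\end{proof}

\subsection{Bounding increasing subsequences}

An increasing subsequence passes from the lower half of a range of values to the upper half at most once. This leads to the following deterministic bound.

\begin{prop}\label{P:bisect}
Suppose that the event of Proposition~\ref{P:compare} occurs. Let $I\subset[0,n)$ be a time interval, and let $x\in\Z$ and $j\in\N$ satisfy $[x,x+2^j)\subset[-R,R)$. If $A\subset I$ is such that $S|_A$ is increasing and $S(A)\subset[x,x+2^j)$, then
\[
|A|\leq r^j\big(\Lambda_x(I)+j2^jD\big).
\]
\end{prop}

\begin{proof}
We use induction on $j$. The case $j=0$ is \eqref{eq:visits}. Assume the claim for $j$, let $S(A)\subset[x,x+2^{j+1})\subset[-R,R)$, and put $y=x+2^j$. As $S|_A$ is increasing, $I$ splits into two time intervals $I'$ and $I''$ with $S<y$ on $A\cap I'$ and $S\geq y$ on $A\cap I''$. Apply the induction hypothesis to each part, and then \eqref{eq:compare} to $I''$:
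\begin{align*}
|A|&\leq r^j\big(\Lambda_x(I')+\Lambda_y(I'')+j2^{j+1}D\big)\\
&\leq r^j\big(\Lambda_x(I')+r\Lambda_x(I'')+2^jD+j2^{j+1}D\big)\\
&\leq r^{j+1}\big(\Lambda_x(I)+(j+1)2^{j+1}D\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $L=\LIS(S|_{[0,n)})$ and $\mu=\E|S(n)|$. By Jensen's inequality and the triangle inequality, $4\leq\mu\leq4n$. Choose $m$ so that $R=2^{m-1}$ lies in $[8\mu,16\mu)$. Then $m=O(\log n)$ and $D=O(\log^2n)$, where all implied constants in this proof are absolute.

By \eqref{eq:doob}, and by \eqref{eq:mean} with Markov's inequality, each of the bounds
\[
\max_{0\leq t\leq n}|S(t)|<R\qquad\text{and}\qquad\Lambda_{-R}([0,n))<R
\]
fails with probability at most $\mu/R\leq1/8$. So with probability at least $1/2$ both hold and the event of Proposition~\ref{P:compare} occurs. In that case Proposition~\ref{P:bisect}, with $I=[0,n)$, $x=-R$ and $j=m$, gives
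\[
L\leq\left(1+\frac1m\right)^m\big(R+m2^mD\big)\leq eR(1+2mD)=O(\mu\log^3n).
\]
Hence there is a positive integer $N=O(\mu\log^3n)$ with $\P(L\geq N)\leq1/2$.

It remains to show that $\P(L\geq\ell N)\leq2^{-\ell}$, which we do as in \cite{ABP}. Let $T$ be the least $t$ with $\LIS(S|_{[0,t)})=N$, or $\infty$ if there is none. This is a stopping time. One more term raises $\LIS$ by at most $1$, so $\P(T\leq n)=\P(L\geq N)\leq1/2$. If $L\geq(\ell+1)N$, then $T\leq n$ and $\LIS(S|_{[T,T+n)})\geq\ell N$. The strong Markov property at $T$ now gives
\[
\P\big(L\geq(\ell+1)N\big)\leq\tfrac12\,\P(L\geq\ell N),
\]
and the theorem follows by induction on $\ell$.
\end{proof}

\section{Open questions}\label{s:open}

For the simple random walk, Corollary~\ref{C:log} and \cite[Theorem~2]{ABP} place the expected length between constant multiples of $\sqrt n\log n$ and $\sqrt n\log^3n$. Simulations have been read as supporting the lower of the two orders \cite{MSH}.

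\begin{question}
What is the order of $\E\LIS(S|_{[0,n)})$ for the simple random walk? Is it the same for every walk with mean zero and finite positive variance?
\end{question}

Theorem~\ref{T:main} also applies when the variance is infinite. For symmetric $\alpha$-stable steps with $1<\alpha<2$ we have $\E|S(n)|=n^{1/\alpha}\E|X_1|$, and so $\E\LIS(S|_{[0,n)})=O(n^{1/\alpha}\log^3n)$.

\begin{question}
What is the growth exponent of $\E\LIS(S|_{[0,n)})$ for these walks?
\end{question}

\end{document}
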